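\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand\ep{\varepsilon}
\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Real roots of random polynomials: repulsion by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Kac polynomial $P_n(x)=\sum_{i=0}^n\xi_ix^i$, with coefficients that are uniform on $\{\pm1,\dots,\pm N\}$ or have a $p$-integrable density. Do, Nguyen and Vu proved that, up to an error $n^{-C}$, a real root with $|P_n'|\le n^{-B}$ is no more likely than a double root at $\pm1$. We give a short proof of this theorem from first principles. It uses no inverse Littlewood--Offord theory and no Fourier analysis. Its main step is a deterministic counting lemma, which is a discrete form of Sard's theorem.

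As an application, we recover the estimate $\frac2\pi\log n+C_\xi+o(1)$ for the expected number of real roots.
\end{abstract}

\maketitle

\section{Introduction}

Given independent real random variables $\xi_0,\dots,\xi_n$, form the Kac polynomial
$$P_n(x):=\sum_{i=0}^n\xi_ix^i .$$
This note concerns the probability that $P_n$ has a real root at which its derivative is very small.

\subsection{The number of real roots}
The question arose in the study of the number $N_n$ of real roots, for iid coefficients of mean zero and variance one. The estimate $\E N_n=(\frac2\pi+o(1))\log n$ is due to Kac \cite{Kac} for Gaussian coefficients, to Erd\H{o}s and Offord \cite{EO} for random signs, and to Ibragimov and Maslova \cite{IM} in general. In the Gaussian case, Wilkins \cite{Wil} and Edelman and Kostlan \cite{EK} refined it to
\begin{equation}\label{eqn:gauss}
\E N_n=\frac2\pi\log n+C_{Gau}+o(1).
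\end{equation}
H.~Nguyen, O.~Nguyen and Vu \cite{NNV} obtained an error $O(1)$ for all coefficients with a finite $(2+\ep)$-moment, by excluding near double roots from part of the line. Do, H.~Nguyen and Vu \cite{DNV} then treated the whole line, and so extended \eqref{eqn:gauss}, for two classes of distributions.

\begin{definition}[Types I and II]
A random variable has \emph{type I}, with parameter $N$, if it is uniform on $\{\pm1,\dots,\pm N\}$. It has \emph{type II} if it has mean zero, a density in $L^p$ for some $p>1$, and a finite $(2+\ep_0)$-moment for some $\ep_0>0$.
\end{definition}

\subsection{Repulsion of real roots}
Write $p_{\pm1}$ for the probability that at least one of $1$ and $-1$ is a multiple root of $P_n$. Our purpose is to give a simple proof of the main theorem of \cite{DNV}.

\begin{theorem}[Main result: repulsion]\label{theorem:main}
Let $\xi_0,\dots,\xi_n$ be independent. Suppose that they all have type I with the same fixed $N$, or all have type II with fixed uniform constants. For every $C>0$ there is $B>0$ such that, for all large $n$,
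$$\P\Big(\exists x\in\R:\ P_n(x)=0\ \wedge\ |P_n'(x)|\le n^{-B}\Big)\le p_{\pm1}+n^{-C}.$$
\end{theorem}

In particular, $P_n$ has a multiple real root with probability $p_{\pm1}+n^{-\omega(1)}$.

The proof in \cite{DNV} is a union bound over a $\delta$-net. It therefore needs the small ball estimate $\P(|P_n(x)|\le\delta^2)=O(\delta^{1+c})$, in which the exponent must exceed $1$. For type I, reaching this exponent takes five separate computations away from $x=1$, according to the values of $x$ and $N$. Near $x=1$ it takes an inverse Littlewood--Offord theorem and an analysis of generalized arithmetic progressions.

We avoid this estimate. We sort the possible polynomials into families, within which one moves by reversing the signs of certain groups of coefficients. The sizes of these groups, evaluated at $x$, decrease geometrically. A direct count shows that few members of any such family have a near double root. The count works however small the common ratio is, so a crude construction of the families is enough.

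\begin{remark}[Earlier work and borrowed ideas]
The reduction to $[0,1]$, the use of integrality at $x=1$, and the separation of lacunary sums are taken from \cite{NNV,DNV}. The closest relative of our counting lemma is the proof by Michelen and Yakir \cite{MY1,MY2} that a random power series almost surely has no double zero away from the origin. From them we take the idea of fixing the leading terms and testing the whole sum at a few points which those terms determine. Their argument is qualitative, and uses a lower bound on a higher derivative for each possible multiplicity. We use instead the disjointness of certain sublevel sets.

The products $\prod(1-x^{2^e})$ of Section \ref{section:families} go back to Prouhet \cite{Pr}. Finite differences serve a related purpose in \cite{DNV} and in the Fourier-analytic small ball estimates of \cite{KS,CN}. Our argument for type II is the one-dimensional proof of Sard's theorem, in the spirit of Bulinskaya's lemma \cite{Bul}. For exact double roots, including complex ones, see the algebraic approach of \cite{PSZ,FS}.
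\end{remark}

For completeness we also derive the application given in \cite{DNV}.

\begin{theorem}[Application: expected number of real roots]\label{theorem:expectation}
If the $\xi_i$ are iid copies of a variable $\xi$ of type I or II, then $\E N_n=\frac2\pi\log n+C_\xi+o(1)$ for a constant $C_\xi$.
\end{theorem}

Here we follow Lam and O.~Nguyen \cite{LN}, who prove a more general result. Like \cite{DNV} and \cite{LN}, we quote a universality theorem for this deduction. The proof of Theorem \ref{theorem:main} quotes nothing.

Section \ref{section:statements} reduces Theorem \ref{theorem:main} to statements about $[0,1]$ and settles type II. Sections \ref{section:strategy}--\ref{section:families} treat type I, and Section \ref{section:application} contains the application.

\section{Precise statements on the unit interval}\label{section:statements}

We write $|S|$ for the Lebesgue measure of $S\subset\R$. For type I, implied constants and the meaning of ``large $n$'' depend only on $N$ and $C$.

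\subsection{Coefficients of type I}
We cut $[0,1]$ at $1-n^{-4}$.

\begin{theorem}[The bulk]\label{theorem:bulk}
For every $C>0$ there is $B>0$ such that, for all large $n$,
$$\P\Big(\exists x\in[0,1-n^{-4}]:\ |P_n(x)|\le n^{-B}\ \wedge\ |P_n'(x)|\le n^{-B}\Big)\le n^{-C}.$$
\end{theorem}

This interval reaches closer to $1$ than the one in \cite{DNV}, which makes the remaining piece immediate.

\begin{fact}[The edge]\label{fact:edge}
Let $n>2N$. If $|P_n(x)|,|P_n'(x)|\le1/2$ for some $x\in[1-n^{-4},1]$, then $P_n(1)=P_n'(1)=0$.
\end{fact}

\begin{proof}
On $[0,1]$ we have $|P_n'|,|P_n''|\le Nn^3$. So the integers $P_n(1)$ and $P_n'(1)$ have absolute value at most $1/2+N/n<1$.
\end{proof}

\subsection{Coefficients of type II}
In this case the randomness of one coefficient suffices.

\begin{fact}\label{fact:density}
If $\xi_0$ has a density of $L^p$ norm at most $M$, then for every $\eta\ge0$
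$$\P\Big(\exists x\in[0,1]:\ P_n(x)=0\ \wedge\ |P_n'(x)|\le\eta\Big)\le M\eta^{1-1/p}.$$
\end{fact}

\begin{proof}
Condition on $R:=P_n-\xi_0$, and let $S:=\{x\in[0,1]:|R'(x)|\le\eta\}$. The event in question is $-\xi_0\in R(S)$. Since $|R(S)|\le\int_S|R'|\le\eta$, H\"older's inequality gives the bound.
\end{proof}

\subsection{Deduction of Theorem \ref{theorem:main}}
The four polynomials $P_n(\pm x)$ and $x^nP_n(\pm1/x)$ all satisfy the hypotheses of the theorem. If $Q(y)=y^nP_n(1/y)$ and $P_n(1/y)=0$, then $Q'(y)=-y^{n-2}P_n'(1/y)$. Hence, on the event in Theorem \ref{theorem:main}, one of the four polynomials has a root in $[0,1]$ at which its derivative has absolute value at most $n^{-B}$.

For type II, Fact \ref{fact:density} bounds the probability of this by $4Mn^{-B(1-1/p)}$, and we take $B=(C+1)p/(p-1)$.

For type I, apply Theorem \ref{theorem:bulk} with $C+1$ to each of the four polynomials. Outside an event of probability at most $4n^{-C-1}$, the root lies in $[1-n^{-4},1]$. By Fact \ref{fact:edge}, $P_n$ then has a multiple root at $1$ or $-1$, and this has probability $p_{\pm1}$. \qed

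\section{The strategy and the proof of Theorem \ref{theorem:bulk}}\label{section:strategy}

\begin{definition}[Lacunary family]
Let $I$ be a compact interval of positive length and let $\delta_0,\dots,\delta_m>0$. A \emph{lacunary family on $I$} with these scales is a set of $2^m$ polynomials
$$f=H+\ep_1D_1+\dots+\ep_mD_m,\qquad \ep_j\in\{-1,1\},$$
where $H,D_1,\dots,D_m$ are real polynomials of degree at most $n$ and
\begin{equation}\label{eqn:lacunary}
4\delta_j\le|D_j(x)|\le\delta_{j-1},\qquad |I|\,|D_j'(x)|\le\delta_{j-1}\qquad(x\in I,\ 1\le j\le m).
\end{equation}
A member $f$ is \emph{bad} if $|f(x)|\le\delta_m$ and $|I|\,|f'(x)|\le\delta_m$ for some $x\in I$.
\end{definition}

\begin{lemma}[Few members are bad]\label{lemma:count}
For each integer $0\le r\le m$, a lacunary family has at most $8n2^r+2\delta_r/\delta_m$ bad members.
\end{lemma}

We now choose the scales. Fix an integer $g$ with $2^g\ge64N^2$, and set
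\begin{equation}\label{eqn:parameters}
s:=\lceil(C+7)\log_2n\rceil,\qquad m:=(g+1)s,\qquad \delta_j:=n^{-100}2^{-gj}.
\end{equation}
Let $B:=101+g(g+1)(C+7)$, so that $\delta_m\ge n^{-B}$ for large $n$.

\begin{lemma}[Most polynomials lie in a family]\label{lemma:families}
Let $n$ be large, and let $I\subset[\frac1{3N},1-n^{-4}]$ be a closed interval of length $n^{-5}$. After a proportion at most $\exp(-n^{1/8})$ of them is discarded, the $(2N)^{n+1}$ possible polynomials $P_n$ can be partitioned into lacunary families on $I$ with the scales \eqref{eqn:parameters}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:bulk}]
For $0\le x\le\frac1{3N}$ we have $|P_n(x)|\ge1-Nx/(1-x)\ge1/2$. Write $[\frac1{3N},1-n^{-4}]$ as a union of at most $n^5$ closed intervals $I$ of length $n^{-5}$, and apply Lemma \ref{lemma:families} to each. A member of a family on $I$ with $|f(x)|,|f'(x)|\le n^{-B}$ at some $x\in I$ is bad.

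Take $r=gs$ in Lemma \ref{lemma:count}. Then $\delta_r/\delta_m=2^{gs}=2^r$, so the proportion of bad members in each family is at most $(8n+2)2^{r-m}\le10n2^{-s}\le10n^{-C-6}$. The probability in the theorem is therefore at most
\[
n^5\big(10n^{-C-6}+\exp(-n^{1/8})\big)\le n^{-C}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lemma:count}: counting the bad members}\label{section:count}

After an affine change of variable, $I=[0,1]$. By \eqref{eqn:lacunary} we have $\delta_j\le\delta_{j-1}/4$, and so
\begin{equation}\label{eqn:geometric}
\delta_j+\dots+\delta_m\le\tfrac43\delta_j .
\end{equation}
Let $q\le m$ and $x\in I$. If two vectors $\ep,\ep'\in\{-1,1\}^q$ first differ in position $j$, then
\begin{equation}\label{eqn:separation}
\Big|\sum_{i\le q}\ep_iD_i(x)-\sum_{i\le q}\ep_i'D_i(x)\Big|\ge2\big(4\delta_j-\tfrac43\delta_j\big)>5\delta_q .
\end{equation}

Call $h=H+\sum_{j\le r}\ep_jD_j$ the \emph{head} of $f$. For each of the $2^r$ heads, put
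$$S_h:=\{x\in[0,1]:\ |h(x)|\le2\delta_r,\ |h'(x)|\le2\delta_r\}.$$
The components of $S_h$ are closed intervals, possibly single points. There are at most $4n$ of them, because the left endpoint of each is either $0$ or a root of a nonconstant polynomial among $h\pm2\delta_r$ and $h'\pm2\delta_r$. By \eqref{eqn:separation} with $q=r$, \emph{the sets $S_h$ are pairwise disjoint}. Thus, over all heads together, there are at most $4n2^r$ components, and their total length is at most $1$.

Let $f$ be a bad member with head $h$, and pick $x$ with $|f(x)|,|f'(x)|\le\delta_m$. Then $|h(x)|$ and $|h'(x)|$ are at most $\delta_r+\dots+\delta_m$. By \eqref{eqn:geometric}, $x$ lies in a component $K$ of $S_h$. Throughout $K$ we have $|f'|\le2\delta_r+\frac43\delta_r\le4\delta_r$, so the left endpoint $z_K$ of $K$ satisfies
\begin{equation}\label{eqn:test}
|f(z_K)|\le\delta_m+4\delta_r|K|.
\end{equation}
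By \eqref{eqn:separation} with $q=m$, the values at $z_K$ of distinct members are more than $5\delta_m$ apart. For a given $K$, the number of members satisfying \eqref{eqn:test} is therefore at most
$$1+\frac{2\delta_m+8\delta_r|K|}{5\delta_m}\le2+\frac{2\delta_r}{\delta_m}|K|.$$
Summing over all components $K$ gives $8n2^r+2\delta_r/\delta_m$. \qed

\section{Proof of Lemma \ref{lemma:families}: construction of the families}\label{section:families}

For a finite set $\Omega$ of nonnegative integers, let
$$W_\Omega(x):=\prod_{e\in\Omega}(1-x^{2^e}).$$
By the uniqueness of binary expansions, $W_\Omega$ has $2^{\#\Omega}$ nonzero coefficients, all equal to $\pm1$.

Each $D_j$ will have the form $D=ax^iW_\Omega$, with $a>0$, $0\le i\le n$ and $\#\Omega=O(1)$. Since $1-x^d\ge dx^{d-1}(1-x)$ on $[0,1]$, such a polynomial satisfies
$$\Big|\frac{D'(x)}{D(x)}\Big|\le\frac ix+\frac{\#\Omega}{1-x}=O(n^4)\qquad(x\in I).$$
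Fix a point $u\in I$. As $|I|=n^{-5}$, it follows that $|I|\,|D'|\le D$ and $D(u)/2\le D\le2D(u)$ on $I$. So \eqref{eqn:lacunary} holds as soon as
\begin{equation}\label{eqn:target}
8\delta_j\le D_j(u)\le\delta_{j-1}/2\qquad(1\le j\le m).
\end{equation}

\subsection{The case $u\le1-n^{-1/2}$}
Here single terms will do. Let $i_j$ be the least integer with $u^{i_j}\le\delta_{j-1}/(2N)$. Since $u\ge\frac1{3N}$, minimality gives $u^{i_j}>\delta_{j-1}/(6N^2)\ge8\delta_j$. The $i_j$ are therefore distinct, and they are $O(\sqrt n\log n)$, hence at most $n$. The polynomials $D_j:=|\xi_{i_j}|x^{i_j}$ satisfy \eqref{eqn:target}. We place two polynomials in the same family when they differ only in the signs of $\xi_{i_1},\dots,\xi_{i_m}$. Nothing is discarded.

\subsection{The case $1-n^{-1/2}<u\le1-n^{-4}$}
Now the powers of $u$ may decay too slowly, and we use the products $W_\Omega$ to reach small scales. Put $L:=\lfloor\frac13\log_2n\rfloor$.

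\begin{claim}\label{claim:product}
If $n^{-B}\le\sigma<n^{-100}$, then there is $\Omega\subset\{0,\dots,L-1\}$ with $\#\Omega=O(1)$ and $\sigma/2\le W_\Omega(u)\le\sigma$.
\end{claim}

\begin{proof}
Write $w_k:=W_{\{0,\dots,k-1\}}(u)$. From $n^{-4}\le1-u^{2^e}\le2^en^{-1/2}$ we get $n^{-4k}\le w_k\le2^{k^2}n^{-k/2}$. Hence the least $k$ with $w_k\le\sigma$ satisfies $26\le k\le2B+2$. For this $k$ we also have $w_k\ge n^{-4}w_{k-1}>n^{-4}\sigma$.

Slide $\Omega$ from $\{0,\dots,k-1\}$ to $\{L-k,\dots,L-1\}$ in $k(L-k)$ moves, each of which replaces some $e\in\Omega$ by $e+1\notin\Omega$. A move multiplies $W_\Omega(u)$ by $1+u^{2^e}$. This factor lies in $[\sqrt2,2]$, because $u^{2^e}\ge1-n^{-1/6}$. The product of all the factors is at least $2^{13(L-k)}\gg n^{13/3}$, so the final value exceeds $\sigma$. The last value that does not exceed $\sigma$ is then at least $\sigma/2$.
\end{proof}

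Let $W_j$ be the product given by the claim for $\sigma=\delta_{j-1}/2$. Its degree is less than $2^L\le n^{1/3}$. For $0\le i\le\sqrt n/2$ we have $1/2\le u^i\le1$, so $x^iW_j$ satisfies \eqref{eqn:target}, as $\delta_{j-1}/8\ge8\delta_j$. It remains to find such a pattern among the coefficients of $P_n$.

To each $j\le m$ assign $\lceil n^{1/7}\rceil$ blocks of $2^L$ consecutive integers in $[0,\sqrt n/2]$, with all the blocks disjoint. There is room, since $m=O(\log n)$ and $\frac17+\frac13<\frac12$. Say that a block assigned to $j$ and starting at $i$ \emph{matches} if the terms of $P_n$ whose exponents occur in $x^iW_j$ add up to $x^iW_j$ or to $-x^iW_j$.

Blocks match independently. Since $W_j$ has $O(1)$ terms, each block matches with probability at least some $c=c(N,C)>0$. Discard the polynomials for which some $j$ has no matching block. Their proportion is at most $m(1-c)^{n^{1/7}}\le\exp(-n^{1/8})$.

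For any remaining polynomial, let $D_j:=x^iW_j$, where $i$ starts the first matching block assigned to $j$. Then $P_n=H+\sum_j\ep_jD_j$, and no two of $H,D_1,\dots,D_m$ share an exponent. Changing the signs $\ep_j$ gives another possible polynomial with the same matching blocks, and hence with the same $H,D_1,\dots,D_m$. The remaining polynomials are thus partitioned into lacunary families. \qed

\medskip
This completes the proof of Theorem \ref{theorem:main}.

\section{Application: proof of Theorem \ref{theorem:expectation}}\label{section:application}

Let $N_f(J)$ count the zeros of $f$ in $J$ with multiplicity, and let $G_n$ be the Kac polynomial with standard Gaussian coefficients. Let $Q_n$ stand for either $P_n(x)$ or $P_n(-x)$. We use the following universality theorem from \cite{NNV,NV}, in the form recorded in \cite[Theorem 3.1]{LN}. Rescaling $\xi$ does not move the roots, so it applies to both types.

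\begin{theorem}\label{theorem:universality}
Let $\xi$ have mean zero, variance one and a finite $(2+\ep_0)$-moment. For every $\eta>0$ there is $\rho\in(0,1)$ such that $|\E N_{Q_n}([\rho,1])-\E N_{G_n}([\rho,1])|\le\eta$ for all large $n$.
\end{theorem}

\subsection{Roots away from $\pm1$}
Fix $\rho\in(0,1)$. We show that $\E N_{Q_n}([0,\rho))$ has a finite limit. Almost surely, $Q_n$ converges locally uniformly in the unit disk to a power series $F$.

Almost surely $F$ has no multiple zero in $[0,\rho]$. For type II, the proof of Fact \ref{fact:density} with $\eta=0$ applies to $F$ on $[0,\rho]$. For type I, a multiple zero $x$ makes $P_n(x)$ and $P_n'(x)$ exponentially small in $n$ when $Q_n=P_n$. By Theorem \ref{theorem:bulk} this has probability zero, and $P_n(-x)$ has the same law as $P_n(x)$.

Also $F(0)F(\rho)\ne0$ almost surely. For type II this holds because $\xi_0$ has a density. For type I, choose $\ell$ with $\rho^\ell<1/(2N+1)$. The sum $\sum_j\xi_{j\ell}\rho^{j\ell}$ determines all of its coefficients, so it has no atoms. By independence, neither does $F(\rho)$.

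Nonreal zeros come in conjugate pairs, so Hurwitz's theorem now gives $N_{Q_n}([0,\rho))\to N_F([0,\rho))$ almost surely. For $\rho<R<1$, Jensen's formula gives
$$N_{Q_n}([0,\rho))\le\frac1{\log(R/\rho)}\log\frac{\sum_{i\ge0}|\xi_i|R^i}{|\xi_0|}.$$
The right side is integrable, because $\E|\xi|<\infty$ and either $|\xi_0|\ge1$ or $\P(|\xi_0|\le t)=O(t^{1-1/p})$. The expectations therefore converge.

\subsection{Completing the proof}
The Gaussian distribution has type II, so $\E N_{G_n}([0,\rho))$ converges too. By Theorem \ref{theorem:universality}, the sequence $\E N_{Q_n}([0,1])-\E N_{G_n}([0,1])$ is bounded, and its upper and lower limits differ by at most $2\eta$ for every $\eta>0$. Hence it converges. The symmetry $x\mapsto1/x$ gives
$$\E N_n=2\E N_{P_n}([0,1])+2\E N_{P_n}([-1,0])-\E N_{P_n}(\{-1,1\}),$$
and likewise for $G_n$. In view of \eqref{eqn:gauss}, it remains to check that the last term tends to zero.

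For type II that term vanishes. For type I, condition on the $|\xi_i|$, and note that at least $n/N$ of $|\xi_1|,\dots,|\xi_n|$ are equal. A sum of $k$ positive numbers with independent random signs takes any given value with probability $O(k^{-1/2})$ \cite{Er}. If the numbers are distinct, the probability is $O(k^{-3/2})$ \cite{SS}. Consequently
$$\E N_{P_n}(\{1\})\le\P(P_n(1)=0)+n\,\P(P_n'(1)=0)=O(n^{-1/2}),$$
and the same holds at $-1$ by symmetry. \qed

\end{document}
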